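\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator*{\Prin}{Prin}
\DeclareMathOperator*{\Res}{Res}
\begin{document}
\title{Quantum Lefschetz theorem with nef determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Deligne--Mumford stack with projective coarse moduli, and let $Y$ be the transverse intersection of smooth divisors $D_1,\dots,D_c$. With no positivity assumption, we show that the Lagrangian cones of all partial intersections of the $D_i$ are related by one system of hypergeometric modifications. In each degree, the cone equation of a single stratum, selected by the signs of the degrees of the $D_i$, implies the cone equations of all the others. It follows that a genus zero quantum Lefschetz theorem holds for $Y$ as soon as $D_1+\dots+D_c$ is nef, even if no $D_i$ is nef. Its input is the Gromov--Witten theory of the larger strata.
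\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A quantum Lefschetz theorem computes Gromov--Witten (GW) invariants of a complete intersection $Y$ from those of larger spaces. In genus zero it usually produces a slice of Givental's Lagrangian cone $\cL_Y$ by a hypergeometric modification. The known theorems of this form fall into three groups.
\begin{enumerate}
\item Each line bundle defining $Y$ is convex \cite{CG,KKP}.
\item The ambient space is a GIT quotient, so that quasimap wall-crossing applies \cite{W19,Z}.
\item The ambient space is any smooth Deligne--Mumford stack with projective coarse moduli, and each line bundle is nef. This is the theorem of Jun Wang \cite{W}, which is our starting point.
\end{enumerate}
Gathmann \cite{Ga} and Fan--Lee \cite{FL1} relate the invariants of a variety and of one divisor by recursive algorithms.

Often only the \emph{sum} of the divisors is nef. This happens for the components of a reducible hyperplane section, of a semistable fibre, or of an anticanonical divisor on a weak Fano variety. The usual modification then has poles. We prove a quantum Lefschetz theorem in this situation, as a consequence of a statement that needs no positivity at all.

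The result has two limits. It concerns genus zero only. It also falls short of a formula in terms of $X$ alone, because it uses the intermediate strata. Example \ref{ex:sharp} shows that no formula in terms of $X$ alone can hold for arbitrary divisors.

\subsection{Main theorem}
Let $X$ be a smooth Deligne--Mumford stack with projective coarse moduli. Let $D_1,\dots,D_c$ be smooth divisors meeting transversally, and put $L_i=\cO(D_i)$. For $J\subset[c]$ let $D_J=\bigcap_{i\in J}D_i$, so that $D_\emptyset=X$ and $D_{[c]}=Y$. Strata may be empty or disconnected. We write $H(B)$ for the even cohomology of the inertia stack $IB$.

As in \cite{W} we use extended variables $t_1,\dots,t_p$ with weights $w_{si}\in\Q$, but we allow weights of either sign. For $\gamma=(\beta,\vec k)$ in $\mathbb G=\Eff(X)\times\Z_{\ge0}^p$, put
\[
Q^\gamma=q^\beta t^{\vec k},\qquad d_i(\gamma)=L_i\cdot\beta+\sum_s w_{si}k_s,\qquad N(\gamma)=\{i: d_i(\gamma)<0\}.
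\]
For $d\in\Q$ put
\[
\Gamma(x,d)=\frac{\prod_{m\le d,\ m\equiv d}(x+mz)}{\prod_{m\le 0,\ m\equiv d}(x+mz)},
\]
where congruences are modulo $\Z$. Let $\Gamma'(x,d)$ be the same ratio with the factors for $m=0$ omitted. Then $\Gamma(x,d)$ is a polynomial for $d\ge0$, and $1/\Gamma'(x,d)$ is a polynomial for $d<0$.

An \emph{admissible series} is a collection
\[
a_\gamma\in H(D_{N(\gamma)})[z,z^{-1}],\qquad \gamma\in\mathbb G,\qquad a_0=z,
\]
such that $a_\gamma$ is supported on the sectors where $\age(L_i)\equiv-d_i(\gamma)$ for all $i$. Note that different coefficients live on different strata. An admissible series defines a series $I^J=\sum_\gamma Q^\gamma I^J_\gamma$ on every stratum:
\begin{equation}\label{eq:IJ}
I^J_\gamma=\iota_*\Bigg(a_\gamma|_{D_{J\cup N}}\cdot\frac{\prod_{i\in J\setminus N}\Gamma(L_i,d_i)}{\prod_{i\in N\setminus J}\Gamma'(L_i,d_i)}\Bigg).
\end{equation}
Here $N=N(\gamma)$, $d_i=d_i(\gamma)$, and $\iota:ID_{J\cup N}\to ID_J$ is the inclusion. In particular $I^{N(\gamma)}_\gamma=a_\gamma$.

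A series lies on a Lagrangian cone when it satisfies one equation in each degree $\gamma$. We call it the \emph{cone equation}; see \eqref{eq:cone}.

\begin{theorem}\label{thm:main}
Let $(a_\gamma)$ be an admissible series. Suppose that for each $\gamma$ the series $I^{N(\gamma)}$ satisfies the cone equation of $D_{N(\gamma)}$ in degree $\gamma$. Then $I^J$ lies on $\cL_{D_J}$ for every $J\subset[c]$.

Every admissible choice of the nonnegative parts $[a_\gamma]_+$ extends uniquely to such a series. The extension uses only the GW invariants of the strata $D_{N(\gamma)}$, $\gamma\in\mathbb G$.
\end{theorem}

So the theorem gives points on the cone of any stratum whose sign pattern does not occur, without using the invariants of that stratum. For the smallest stratum we obtain the following.

\begin{corollary}[Quantum Lefschetz with nef determinant]\label{cor:nef}
Suppose that $\sum_i b_iL_i$ is nef for some $b_i\ge0$, not all zero, and that $\sum_ib_iw_{si}\ge0$ for all $s$. Then the series $(a_\gamma)$ of Theorem \ref{thm:main} is computed from the GW invariants of the strata $D_J$ with $J\ne[c]$, and
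\[
\sum_\gamma Q^\gamma\, a_\gamma|_Y\prod_{i:\,d_i(\gamma)>0}\ \prod_{\substack{0<m\le d_i(\gamma)\\ m\equiv d_i(\gamma)}}(L_i+mz)
\]
lies on $\cL_Y$.
\end{corollary}

If all $L_i$ are nef and all weights are nonnegative, then $N(\gamma)$ is always empty. We then recover Wang's theorem for transverse divisors.

\begin{corollary}\label{cor:det}
Let $X$ be a variety, and suppose that $\sum_ib_iL_i$ is nef as above. Let $V$ be the image of $H(X)\to H(Y)$. Assume that $V$ contains the image of $H(D_J)$ for every $J\ne[c]$, as it does when $V=H(Y)$. Then the genus zero theories of the strata $D_J$, $J\neq[c]$, together with the classical cohomological data of the strata, determine every genus zero descendant invariant of $Y$ with at most one insertion outside $V$.
\end{corollary}

\subsection{Relation to twisted Gromov--Witten invariants}
The series $\sum_\gamma Q^\gamma I^\emptyset_\gamma\prod_i\Gamma(\kappa+L_i,d_i)$ lies on the cone of $X$ twisted by the equivariant Euler class of $\bigoplus L_i$. Coates--Corti--Iritani--Tseng conjectured that the restriction to $Y$ of a point of this twisted cone tends to a point of $\cL_Y$ as $\kappa\to0$, whenever the limit exists; see \cite[Conjecture 5.2]{OP}. Our restriction contains a factor $L_i/(\kappa+L_i)$ for each negative integer $d_i$, so the limit need not exist. Formula \eqref{eq:IJ} supplies a replacement for it.

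The conjecture is known to fail in general \cite{SW}. The next example shows that the hypothesis of Corollary \ref{cor:det} cannot be dropped, even for $c=1$. It is a small version of the Calabi--Yau example of Gross \cite{Gr}.

\begin{example}\label{ex:sharp}
The bundle $\mathrm{Sym}^2(\cO\oplus\cO(1))\otimes\cO(-1)$ on $\PP^1$ deforms to $\cO^3$. Hence its projectivization $X'$ deforms to $X''=\PP^1\times\PP^2$. Let $\xi$ be the relative hyperplane class and $h$ the fibre class. The discriminant cuts out a conic bundle $Y'\cong\mathbb F_1$ in $|2\xi|$ on $X'$, while $X''$ contains $Y''\cong\PP^1\times\PP^1$ in $|2\xi|$.

The $(-1)$-curve $\sigma\subset Y'$ has $\xi\cdot\sigma=-1$, and $\langle h\rangle^{Y'}_\sigma=1$. On the other hand $\langle h\rangle^{Y''}_\sigma=0$, because $\xi$ is nef on $X''$. Yet $X'$ and $X''$ have the same GW theory, twisted or not.
\end{example}

\subsection{Sketch of the main idea of the proof}
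We deform $X$ to the normal cones of all the $D_i$ at once. The total space $M$ carries an action of $(\C^*)^c$ whose fixed loci over the origin are the strata $D_J$. From $(a_\gamma)$ we build an explicit series of equivariant classes on $M$, and we check that it satisfies the localization recursion of $M$.

If a cone equation failed, the first error would appear in the $J$-function of $M$, multiplied by an explicit function of the equivariant parameters. Polynomiality in these parameters excludes every error except the one on $D_{N(\gamma)}$. That error vanishes by hypothesis.

The use of polynomiality on the deformation to the normal cone is taken from \cite{W}; see also \cite{FL1}. The recursion follows Givental's method as developed in \cite{Br,CCIT2,FL2}. The new ingredients are the distribution of coefficients over the strata in \eqref{eq:IJ} and the simultaneous treatment of all sign patterns.

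\subsection{Outline}
Section 2 collects the properties of admissible series and of Lagrangian cones that we need. Section 3 gives the recursion on $M$. Section 4 proves the results. The appendix computes the edge factors.

\subsection{Notation and convention}
We work over $\C$ and write $[c]=\{1,\dots,c\}$. A divisor, its line bundle and its first Chern class have the same name. Restrictions and push-forwards are taken on inertia stacks. Novikov variables of strata are specialized to numerical classes in $X$, and their invariants are summed accordingly. We write $[f]_+$ and $[f]_-$ for the parts of $f$ with nonnegative and negative powers of $z$.

\section{Background on Gromov--Witten theory}

\subsection{Admissible series}
Let $i\notin J$, put $J'=J\cup\{i\}$, and let $\iota:ID_{J'}\to ID_J$ be the inclusion. On sectors with $\age(L_i)=0$, the map $\iota$ embeds a smooth divisor of class $L_i$. On the other sectors the section of $L_i$ vanishes identically, and $\iota$ is an isomorphism. So $\iota_*\iota^*$ and $\iota^*\iota_*$ are multiplication by $L_i$ in the first case and the identity in the second.

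\begin{lemma}\label{lem:rel}
Write $d=d_i(\gamma)$, and let $j\le d$ with $j\equiv d$. Put $S=\prod_{j<m\le d,\ m\equiv d}(L_i+mz)$. Then
\begin{align}
S\,\iota^*I^J_\gamma&=I^{J'}_\gamma/\Gamma(L_i,j),\label{eq:res}\\
S\,I^J_\gamma&=\iota_*\big(I^{J'}_\gamma/\Gamma'(L_i,j)\big)\qquad\text{if } j<0.\label{eq:push}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:IJ} and transverse base change, $I^{J'}_\gamma=\Gamma(L_i,d)\,\iota^*I^J_\gamma$ if $d\ge0$, and $I^J_\gamma=\iota_*(I^{J'}_\gamma/\Gamma'(L_i,d))$ if $d<0$. Both identities follow from the description of $\iota_*\iota^*$ and $\iota^*\iota_*$, since $\age(L_i)=0$ exactly when $d\in\Z$.
\end{proof}

\subsection{Background on orbifold Gromov--Witten theory}
We use the conventions of \cite{T,CCIT1}, with $z$ replaced by $-z$. Let $B$ be a smooth Deligne--Mumford stack with projective coarse moduli. Let $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ be dual bases of $H(B)$ for the orbifold pairing.

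Our series $f=\sum_\mu Q^\mu f_\mu$ are indexed by a monoid receiving $\Eff(B)$, and $f_0=z$. In the monoids we use, each element is a sum of nonzero elements in only finitely many ways. We say that $\mu'$ \emph{precedes} $\mu$ if $\mu-\mu'$ is a nonzero element of the monoid.

Write $[f]_+=z+\mathbf t(-z)$. Then $f$ lies on $\cL_B$ if and only if
\begin{equation}\label{eq:cone}
[f]_-=\sum_{\beta,n,\alpha}\frac{q^\beta}{n!}\,\phi^\alpha\Big\langle \mathbf t(\bar\psi),\dots,\mathbf t(\bar\psi),\frac{\phi_\alpha}{z-\bar\psi}\Big\rangle^B_{0,n+1,\beta}.
\end{equation}
The coefficient of $Q^\mu$ in \eqref{eq:cone} is the cone equation in degree $\mu$. It expresses $[f_\mu]_-$ in terms of the $[f_{\mu'}]_+$ with $\mu'$ preceding $\mu$. Twisted cones are defined by the same equation, with twisted invariants and the twisted pairing. Since $\bar\psi$ is nilpotent, the coefficients of $\mathbf t$ may be power series in $z$.

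A \emph{grading} for a line bundle $R$ on $B$ is an additive $\Q$-valued function $e$ on the monoid that equals the degree of $R$ on $\Eff(B)$. We call $f$ \emph{compatible} with $(R,e)$ if each $f_\mu$ is supported where $\age(R)\equiv-e(\mu)$.

\begin{lemma}\label{lem:age}
If $[f]_+$ is compatible with $(R,e)$, so is the right side of \eqref{eq:cone}.
\end{lemma}

\begin{proof}
By orbifold Riemann--Roch, the ages of $R$ at the markings add up to $R\cdot\beta$ modulo $\Z$. So in degree $\mu$ the last marking has age $e(\mu)$ modulo $\Z$. The class $\phi^\alpha$ lies on the inverse sector.
\end{proof}

We use the following standard facts; see \cite{CG,T} and \cite[\S4 and Appendix B]{CCIT1}.
\begin{itemize}
\item[(F1)] The tangent space $\mathcal T$ to $\cL_B$ at $f$ is stable under $z$. Moreover $f\in z\mathcal T\subset\cL_B$, and $\mathcal T$ is the tangent space at every point of $z\mathcal T$.
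\item[(F2)] By the string and divisor equations, $\cL_B$ is preserved by $f\mapsto \exp(s/z)f$ and by $f_\mu\mapsto \exp\big(s(R/z+e(\mu))\big)f_\mu$, where $s$ is a formal parameter.
\item[(F3)] (Quantum Riemann--Roch.) There is a series $G(x,z)\in z^{-1}\chi^{-1}\C[x,z][[\chi^{-1}]]$ with
\[
G(x,z)-G(x-z,z)=-\log(1+x/\chi)
\]
and the following property. Twisting by $R$ and the class $(1+x/\chi)^{-1}$ multiplies the cone by $\exp(-G(R-\theta z,z))$, where $\theta=\age(R)\in[0,1)$. For several line bundles these operators are multiplied together.
\end{itemize}

The next lemma is the argument of \cite{CG,CCIT1}, applied to an arbitrary grading.

\begin{lemma}\label{lem:mod}
Let $R_1,\dots,R_r$ be line bundles on $B$ with gradings $e_s$ and nonzero equivariant weights $\chi_s$. Let $f\in\cL_B$ have coefficients in $H(B)[z,z^{-1}]$ and be compatible with all $(R_s,e_s)$. Then the expansion at $z=0$ of
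\[
\sum_\mu Q^\mu\frac{f_\mu}{\prod_s\Gamma(\chi_s+R_s,e_s(\mu))}
\]
lies on the cone twisted by the inverse equivariant Euler class of $\bigoplus_s R_s$.
\end{lemma}

\begin{proof}
We write the proof for one bundle; the operators for different bundles commute. Let $\mathfrak d$ multiply $f_\mu$ by $R+e(\mu)z$. By (F2) the vector field $f\mapsto\mathfrak df/z$ is tangent to $\cL_B$. Applying this along $z\mathcal T$ gives $\mathfrak d\mathcal T\subset\mathcal T$. By (F1) the vector field $f\mapsto G(\mathfrak d,z)f$ is then tangent as well, so $\exp G(\mathfrak d,z)$ preserves $\cL_B$.

By (F3), multiplying each $f_\mu$ by
\[
\exp\big(G(R+e(\mu)z,z)-G(R-\theta z,z)\big)=\frac{\chi^{e(\mu)+\theta}}{\Gamma(\chi+R,e(\mu))}
\]
gives a point of the cone twisted by $(1+x/\chi)^{-1}$.

Now replace this class by $(\chi+x)^{-1}$. An invariant is multiplied by $\chi^{-\rho}$, where $\rho$ is $1+R\cdot\beta$ minus the sum of the ages at the markings. The pairing is multiplied by $\chi^{-1}$ on sectors of age zero. So \eqref{eq:cone} is preserved if we also multiply the coefficient of $Q^\mu$ by $\chi^{-e(\mu)-\theta}$.
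\end{proof}

\section{A recursive relation about the Lagrangian cone}

\subsection{The space of simultaneous deformations to the normal cone}
Let $M_i$ be the blow-up of $X\times\PP^1$ along $D_i\times\{0\}$, and put
\[
M=M_1\times_X\dots\times_XM_c.
\]
It is smooth, because the $D_i$ are transverse. It has projections $\pi:M\to X$ and $M\to(\PP^1)^c$.

The $i$th factor gives three divisors on $M$: the exceptional divisor $E_i$, the strict transform $P_i$ of $D_i\times\PP^1$, and the strict transform $X_i$ of $X\times\{0\}$. Together these $3c$ divisors have simple normal crossings, and $P_i\cap X_i=\emptyset$.

The torus $T=(\C^*)^c$ acts on $M$. Let $\lambda_i$ be the tangent weight at $0$ of the $i$th $\PP^1$. The fixed loci over the origin of $(\PP^1)^c$ are
\[
F_J=\bigcap_{i\in J}(E_i\cap P_i)\cap\bigcap_{i\notin J}X_i\ \cong\ D_J .
\]
The equivariant divisor classes restrict as follows:
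\begin{equation}\label{eq:weights}
(E_i,P_i,X_i)|_{F_J}=\begin{cases}(L_i,\ 0,\ \lambda_i-L_i)& i\notin J,\\ (\lambda_i,\ L_i-\lambda_i,\ 0)& i\in J.\end{cases}
\end{equation}

We use only curves of degree zero over $(\PP^1)^c$. Such a curve has a class $\beta$ in $X$ and degrees $j_i$ on the $E_i$, and we give it the monomial $q^\beta y^j$. Its degrees on $P_i$ and $X_i$ are $L_i\cdot\beta-j_i$ and $-j_i$.

Fix an ample class $\omega$ on $X$, and put $|\gamma|=\omega\cdot\beta+\sum_sk_s$. Choose $C>0$ so that $d_i(\gamma)\le C|\gamma|$ for all $\gamma$ and $C\omega-E_i$ is nef on the fibres over $(\PP^1)^c$. Let $\ell$ be a common denominator of all weights, degrees and ages. Series on $M$ are indexed by the monoid
\[
\mathbb M=\{(\gamma,j)\in\mathbb G\times(\tfrac1\ell\Z)^c:\ j_i\le C|\gamma|\text{ for all }i\},
\]
with monomials $Q^\gamma y^j$. Note that $(\gamma,j')$ precedes $(\gamma,j)$ exactly when $j'\ne j$ and $j'_i\ge j_i$ for all $i$.

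\subsection{Recursive relation}
Fix $i\notin J$. Put $J'=J\cup\{i\}$ and $x=\lambda_i-L_i$, and let $\iota:ID_{J'}\to ID_J$ be the inclusion. For $k\in\Q_{>0}$ put
\[
\Pi_k=\prod_{m\in\Z,\ 0<m<k}\Big(\lambda_i-\frac{mx}{k}\Big),\qquad
R_k(z)=(-1)^{\lceil k\rceil-1}k\,(\lceil k\rceil-1)!\,\lfloor k\rfloor!\;z^{\lceil k\rceil+\lfloor k\rfloor-1}.
\]
A superscript $(k)$ denotes the part supported where $\age(L_i)\equiv k$. We write $\Prin$ for the principal part at a pole.

\begin{proposition}\label{prop:rec}
Let $f$ be the point of the equivariant cone of $M$ whose input has coefficients in $H_T^*(IM)[z]$, and let $f_J$ be its restriction to $IF_J$.
\begin{enumerate}
\item[(a)] The coefficients of $f$ lie in $H^*_T(IM)((z^{-1}))$. Those of $f_J$ are expansions at $\infty$ of rational functions of $z$. Their finite nonzero poles are among the points $-\lambda_i/k$ with $i\notin J$ and $\lambda_i/k$ with $i\in J$, where $k\in\Q_{>0}$.
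\item[(b)] The expansion of $f_J$ at $z=0$ lies on the cone of $F_J$ twisted by the inverse Euler class of its normal bundle.
\item[(c)] With the notation above,
\begin{align}
\Prin_{z=-\lambda_i/k}f_J&=y_i^{-k}\,\iota_*\bigg(\frac{\Pi_k}{R_k(-x/k)}\cdot\frac{f^{(k)}_{J'}(-x/k)}{z+x/k}\bigg),\label{eq:rec1}\\
\Prin_{z=\lambda_i/k}f_{J'}&=y_i^{-k}\,\frac{\lambda_i\Pi_k}{R_k(x/k)}\cdot\frac{\iota^*f^{(-k)}_J(x/k)}{z-x/k}.\label{eq:rec2}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
The right side of \eqref{eq:cone} is a proper equivariant push-forward by the last evaluation map. This gives the first claim of (a).

For the rest we apply virtual localization \cite{GP}, as in \cite{Br,CCIT2,FL2}. Consider a $T$-fixed map whose last marking goes to $F_J$. It lies in the fibre over the origin. Each component either maps to a fixed locus or is an \emph{edge}. An edge is a cover of a fibre of some $E_i$, joining $F_K$ to $F_{K\cup\{i\}}$ over a point of $D_{K\cup\{i\}}$. An edge of degree $k$ has monomial $y_i^{-k}$.

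Suppose first that the last marking is an end of an edge of degree $k$. Its cotangent weight is $-x/k$ at the end on $X_i$ and $x/k$ at the end on $P_i$. This gives the denominators $z\pm x/k$. The other end of the edge is unmarked, marked, or a node. These three cases contribute the term $z$, the input, and the right side of \eqref{eq:cone} at the other fixed locus. In each case $z$ is set equal to the tangent weight of the edge at that end. The remaining factor is computed in the appendix. The results are the right sides of \eqref{eq:rec1} and \eqref{eq:rec2}.

Otherwise the last marking lies on a stable subcurve mapping to $F_J$. There $\bar\psi$ is nilpotent, so the contribution is a polynomial in $z^{-1}$ without constant term. The other special points of this subcurve carry either the input or a tree beginning with an edge. Summing over trees gives the terms of the previous paragraph, evaluated at $z=-\bar\psi$. So this contribution is the right side of the twisted equation \eqref{eq:cone}, with input the part of $f_J-z$ that is regular at $0$. This proves (a), (b) and (c).
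\end{proof}

\section{Proof of the main theorem}

\subsection{Auxiliary series}
Let $(a_\gamma)$ be any admissible series, and let $(\gamma,j)\in\mathbb M$. Attach to the divisors $E_i,P_i,X_i$ the numbers $j_i,\ d_i-j_i,\ -j_i$. Take the components of $IM$ on which the age of each of these divisors is congruent to minus its number. Intersect them with every divisor whose number is a negative integer. Call the result $\zeta:Z\hookrightarrow IM$; it is smooth.

The projection $\pi$ maps $Z$ to $ID_{N(\gamma)}$. Indeed, suppose $d_i<0$. If $d_i\notin\Z$, then $L_i$ has nonzero age and the sector lies over $D_i$. If $d_i\in\Z$ and $Z$ is nonempty, then $j_i\in\Z$, because $P_i\cap X_i=\emptyset$. So one of $j_i$ and $d_i-j_i$ is a negative integer, and $Z$ lies in $E_i$ or $P_i$.

We can therefore define
\[
g_{\gamma,j}=\zeta_*\Bigg(\pi^*a_\gamma\cdot\frac{\prod_{i\notin N(\gamma)}\Gamma(L_i,d_i)}{\prod_{i}\Gamma'(E_i,j_i)\,\Gamma'(P_i,d_i-j_i)\,\Gamma'(X_i,-j_i)}\Bigg).
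\]
Expanded at $z=\infty$, this class lies in $H_T^*(IM)((z^{-1}))$. Put $g=\sum Q^\gamma y^jg_{\gamma,j}$, and let $g_J$ be its restriction to $IF_J$.

\begin{lemma}\label{lem:restrict}
The coefficient of $Q^\gamma y^j$ in $g_J$ is
\begin{equation}\label{eq:gJ}
I^J_\gamma\prod_{i\notin J}A_i\prod_{i\in J}B_i,
\end{equation}
where
\begin{align*}
A_i&=\frac{\prod_{j_i<m\le d_i,\ m\equiv d_i}(L_i+mz)}{\Gamma(0,d_i-j_i)\,\Gamma(\lambda_i-L_i,-j_i)}&&\text{if }d_i-j_i\in\Z_{\ge0},\\
B_i&=\frac1{\Gamma(\lambda_i,j_i)\,\Gamma(L_i-\lambda_i,d_i-j_i)\,\Gamma(0,-j_i)}&&\text{if }-j_i\in\Z_{\ge0},
\end{align*}
and $A_i$, $B_i$ are zero otherwise.
\end{lemma}

\begin{proof}
The locus $F_J$ misses $P_i$ for $i\notin J$ and misses $X_i$ for $i\in J$. This gives the vanishing.

In the remaining cases use \eqref{eq:weights} and the excess intersection formula. Each divisor that is used to cut out $Z$ and contains $F_J$ contributes its class. This changes the corresponding $\Gamma'$ into $\Gamma$. The only other divisors used are the $E_i$ with $i\notin J$ and $j_i\in\Z_{<0}$. Such an $E_i$ meets $F_J$ transversally in $D_{J\cup\{i\}}$, and \eqref{eq:push} turns the resulting push-forward into the numerator of $A_i$.
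\end{proof}

\begin{proposition}\label{prop:g}
The series $g_J$ satisfy (a) and (c) of Proposition \ref{prop:rec}.
\end{proposition}

\begin{proof}
Part (a) is clear from \eqref{eq:gJ}. For (c), fix $i$ and drop it from the notation. The factors with other indices are regular at the pole and are the same on both sides.

Let $v=\pm x$, let $b\equiv k$, and let $n\in\Z$. Treating $v$ as a scalar, we have
\begin{equation}\label{eq:key}
\Res_{z=-v/k}\frac1{\Gamma(v,b)\,\Gamma(0,n)}=\frac1{R_k(z)\,\Gamma(0,b-k)\,\Gamma(-v,n-k)}\bigg|_{z=-v/k}.
\end{equation}
Both sides vanish if $b<k$ or $n<0$. Otherwise, the factor of $\Gamma(v,b)$ with $m=k$ is $k(z+v/k)$. At the pole the other factors have product
\[
(-1)^{\lceil k\rceil-1}(\lceil k\rceil-1)!\,z^{\lceil k\rceil-1}\,\Gamma(0,b-k),
\]
and $\Gamma(0,n)=\lfloor k\rfloor!\,z^{\lfloor k\rfloor}\,\Gamma(-v,n-k)$. This proves \eqref{eq:key}.

In \eqref{eq:rec1}, both coefficients of $Q^\gamma y^j$ vanish unless $j\equiv d\equiv-k$ and $j\le-k$. In that case \eqref{eq:push} gives
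\[
I^J_\gamma A=\iota_*\Big(\frac{I^{J'}_\gamma}{\Gamma'(L,j)\,\Gamma(x,-j)\,\Gamma(0,d-j)}\Big).
\]
At $z=-x/k$ we have $L=\lambda+kz$, and therefore $1/\Gamma'(L,j)=\Pi_k/\Gamma(\lambda,j+k)$. Apply \eqref{eq:key} with $(v,b,n)=(x,-j,d-j)$. The residue inside $\iota_*$ is $\Pi_k/R_k(-x/k)$ times the value of $I^{J'}_\gamma B$ in degree $j+k$. This is \eqref{eq:rec1}.

In \eqref{eq:rec2}, both coefficients vanish unless $d\equiv k$ and $j\in\Z$. At $z=x/k$ we have $\lambda=L+kz$, and therefore $1/\Gamma(\lambda,j)=\lambda\Pi_k/\Gamma(L,j+k)$. Apply \eqref{eq:key} with $(v,b,n)=(-x,d-j,-j)$. The residue of $I^{J'}_\gamma B$ is
\[
\frac{\lambda\Pi_k}{R_k(z)}\cdot\frac{I^{J'}_\gamma}{\Gamma(L,j+k)\,\Gamma(0,d-j-k)\,\Gamma(x,-j-k)}\bigg|_{z=x/k}.
\]
By \eqref{eq:res}, the second fraction is $\iota^*(I^J_\gamma A)$ in degree $j+k$. This is \eqref{eq:rec2}.
\end{proof}

Let $\hat I^J$ be the point of $\cL_{D_J}$ with $[\hat I^J]_+=[I^J]_+$. Let $\hat g_J$ be given by \eqref{eq:gJ} with $\hat I^J$ in place of $I^J$. Define the \emph{corner} $j^J(\gamma)$ by
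\[
j^J_i(\gamma)=d_i(\gamma)\quad(i\notin J),\qquad j^J_i(\gamma)=0\quad(i\in J).
\]
The coefficient \eqref{eq:gJ} vanishes unless $j^J(\gamma)-j\in\Z_{\ge0}^c$.

\begin{lemma}\label{lem:ghat}
The series $\hat g_J$ satisfies (b) of Proposition \ref{prop:rec}.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto(\gamma,j^J(\gamma))$ is additive. It sends the class of a curve in $D_J$ to its class in $F_J\subset M$. So $\sum_\gamma Q^\gamma y^{j^J(\gamma)}\hat I^J_\gamma$ lies on $\cL_{F_J}$. By (F2), so does
\[
U=\sum_\gamma Q^\gamma y^{j^J(\gamma)}\hat I^J_\gamma\prod_{i\notin J}(1+y_i^{-1})^{d_i(\gamma)+L_i/z}\prod_{i\in J}\exp(y_i^{-1}/z).
\]
The normal bundle of $F_J$ is the sum of the $\cO(X_i)$ for $i\notin J$ and of the $\cO(E_i)\oplus\cO(P_i)$ for $i\in J$. Give these bundles the gradings $-j_i$, $j_i$ and $d_i-j_i$. By Lemma \ref{lem:age}, $U$ is compatible with them.

Expand the binomials and exponentials, using $\Gamma(0,n)=n!\,z^n$. The modification of $U$ in Lemma \ref{lem:mod} is then exactly $\hat g_J$.
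\end{proof}

\subsection{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $I^{N(\gamma)}_\gamma=a_\gamma$, the hypothesis in degree $\gamma$ defines $[a_\gamma]_-$ in terms of preceding coefficients. The result is admissible by Lemma \ref{lem:age}. This proves the second assertion.

Suppose that the first assertion fails. Choose $\gamma$ such that $\hat I^K$ and $I^K$ agree for all $K$ in all degrees preceding $\gamma$, but such that some error
\[
e^K=\hat I^K_\gamma-I^K_\gamma\in z^{-1}H(D_K)[z^{-1}]
\]
is nonzero. By hypothesis $e^{N(\gamma)}=0$. Write $d_i=d_i(\gamma)$ and $j^K=j^K(\gamma)$.

Among the $K$ with $e^K\ne0$, keep those that maximize $\sum_ij^K_i$. Among these choose $J$ minimal under inclusion, and put $\mu_0=(\gamma,j^J)$. By the choice of $\gamma$ and the maximality of the sum,
\begin{equation}\label{eq:agree}
\hat g_K=g_K\quad\text{in all degrees preceding $\mu_0$, for every }K.
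\end{equation}

\emph{Step 1: comparison with the cone of $M$.} Let $f$ be the point of the equivariant cone of $M$ with $[f]_+=[g]_+$, where we expand at $z=\infty$. Put $u=f-g$. We claim that if $\mu$ equals or precedes $\mu_0$, then for every $K$
\begin{equation}\label{eq:u}
u_{K,\mu}=\Prin_{z=0}\,(\hat g_{K,\mu}-g_{K,\mu}).
\end{equation}

We use induction on $\mu$. By \eqref{eq:agree} and the induction hypothesis, $f_K=g_K=\hat g_K$ in all degrees preceding $\mu$. The right sides of \eqref{eq:rec1} and \eqref{eq:rec2} in degree $\mu$ involve only preceding degrees. So by Propositions \ref{prop:rec} and \ref{prop:g}, the function $u_{K,\mu}$ has no finite nonzero pole. It vanishes at $\infty$, and hence equals its principal part at $0$.

Both $f_K$ and $\hat g_K$ satisfy the twisted cone equation, by Proposition \ref{prop:rec}(b) and Lemma \ref{lem:ghat}. They agree in the preceding degrees. Hence $f_{K,\mu}$ and $\hat g_{K,\mu}$ have the same principal part at $0$. This proves \eqref{eq:u}.

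In particular, for every $K$ with $j^K=j^J$ we have
\begin{equation}\label{eq:corner}
u_{K,\mu_0}=\Prin_{z=0}\ \frac{e^K}{\prod_{i\notin K}\Gamma(\lambda_i-L_i,-d_i)\prod_{i\in K}\Gamma(L_i-\lambda_i,d_i)}.
\end{equation}

\emph{Step 2: polynomiality.} Let $\epsilon z^{-b}$ be the term of $e^J$ with the most negative power of $z$, so that $\epsilon\ne0$. By \eqref{eq:corner}, the coefficient of $z^{-b}$ in $u_{J,\mu_0}$ is
\begin{equation}\label{eq:lead}
\epsilon\prod_{i\notin J}(\lambda_i-L_i)^{-\lceil-d_i\rceil}\prod_{i\in J}(L_i-\lambda_i)^{-\lceil d_i\rceil}.
\end{equation}
This class is nonzero. It is the restriction of a class in $H_T^*(IM)$, so it is polynomial in the $\lambda_i$. Its term of highest degree in the $\lambda_i$ is $\pm\epsilon$ times the monomial with the displayed exponents. These exponents must therefore be nonnegative.

This means that $d_i\ge0$ for $i\notin J$ and $d_i\le0$ for $i\in J$. So $N(\gamma)\subset J$. We have $J\ne N(\gamma)$, because $e^J\neq0$. Hence there is an $i\in J$ with $d_i=0$.

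\emph{Step 3: the case of degree zero.} Put $K=J\setminus\{i\}$. Then $j^K=j^J$, so $e^K=0$ by the minimality of $J$. By \eqref{eq:corner}, $u_{K,\mu_0}=0$.

The class $\epsilon$ is supported where $\age(L_i)=0$. Over these sectors of $D_J$, the fibres of $E_i$ form a $\PP^1$-bundle inside $IM$. Its two fixed sections lie in $IF_J$ and $IF_K$, and their normal weights are $\pm(\lambda_i-L_i)$. The restrictions of an equivariant class to the two sections are congruent modulo $\lambda_i-L_i$.

Hence \eqref{eq:lead} is divisible by $\lambda_i-L_i$ in $H(D_J)[\lambda_1,\dots,\lambda_c]$. But it is nonzero and, since $d_i=0$, independent of $\lambda_i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
We have $\sum_ib_id_i(\gamma)\ge0$ for all $\gamma$, so $N(\gamma)\ne[c]$. The displayed series is $I^{[c]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
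Let $v_1,\dots,v_p\in H(X)[z]$. Give $t_1,\dots,t_p$ weight zero. Choose the nonnegative parts of $(a_\gamma)$ to be the coefficients of $z+\sum_st_sv_s(-z)$. By Corollary \ref{cor:nef}, the larger strata determine a point $I^{[c]}$ of $\cL_Y$. By assumption its coefficients lie in $V[z,z^{-1}]$.

Consider the coefficient of $q^\beta t_1\cdots t_p$ in \eqref{eq:cone}. Its left side is known. Its right side is
\[
\sum_\alpha\phi^\alpha\Big\langle v_1(\bar\psi)|_Y,\dots,v_p(\bar\psi)|_Y,\frac{\phi_\alpha}{z-\bar\psi}\Big\rangle^Y_{0,p+1,\beta}
\]
plus invariants of smaller degree. In the latter, all insertions but the last are known elements of $V[\bar\psi]$. Induction on $\omega\cdot\beta$ finishes the proof.
\end{proof}

\begin{example}
Here is a check of the formulas. Let $X$ be the blow-up of $\PP^2$ at two points. Let $D_1$ be one exceptional curve and $D_2$ the strict transform of the line through the points. Neither is nef, their sum is nef, and $Y$ is a point.

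Let $D_3,D_4,D_5$ be the other toric divisors, and put
\[
a_\beta=z\prod_{\rho\in[5]\setminus N(\beta)}\Gamma(D_\rho,D_\rho\cdot\beta)^{-1}\Big|_{D_{N(\beta)}}.
\]
Then $I^\emptyset$ is the toric $I$-function of $X$. Formula \eqref{eq:IJ} gives $I^{\{1,2\}}=z\exp((q_3+q_4+q_5)/z)$, where $q_3,q_4,q_5$ are dual to the basis $D_3,D_4,D_5$. This series lies on the cone of a point.
\end{example}

\appendix
\section{Edge contribution}

We keep the notation of Section 3.2. Consider an edge $\varphi:\mathcal C\to E_i$ of degree $k$ over a point of $D_{J'}$ with isotropy group $G$. The bundles $\cO(X_i)$, $\cO(P_i)$ and $\cO(E_i)$ have degrees $k$, $k$ and $-k$ on $\mathcal C$.

\subsection{Local picture}
We classify edges as in \cite[Appendix]{W}. Let $\rho$ be the character of $G$ on $L_i^{-1}$. The open orbit in the fibre of $E_i$ is $[\C^*/G]$. Its fundamental group is
\[
\{(h,l)\in G\times\Q:\ \rho(h)=\exp(2\pi\sqrt{-1}\,l)\}.
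\]
Edges of degree $k$ correspond to conjugacy classes of elements $(h,k)$. The monodromy is $h$ at the end on $X_i$ and $h^{-1}$ at the end on $P_i$. The output of \eqref{eq:cone} lies on the sector inverse to that of the last marking. This explains the superscripts $(k)$ and $(-k)$ in \eqref{eq:rec1} and \eqref{eq:rec2}.

The automorphism group of the edge is the centralizer of $(h,k)$ modulo the subgroup generated by $(h,k)$. It has order $k\,|C_G(h)|$. Let $r$ be the order of $h$. The stack of edges then has degree $1/(rk)$ over the corresponding part of the rigidified inertia stack of $D_{J'}$.

The orbifold push-forward at the last marking contributes a factor $r$. At a node, the gluing factor cancels against the factor $1/r$ relating the cotangent line of $\mathcal C$ to that of its coarse curve. The net numerical factor is $1/k$.

\subsection{Computation of edge contribution}
In equivariant $K$-theory, $\varphi^*T_M$ is the sum of
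\[
\varphi^*\big(\cO(X_i)+\cO(P_i)-\cO+\cO(E_i)\big)
\]
and of bundles pulled back from $D_{J'}$. The latter are $T_{D_{J'}}$ and the normal directions belonging to the indices other than $i$. They have no $H^1$, and their $H^0$ is the $h$-invariant part of the fibre. Their moving contribution cancels the corresponding Euler factors that arise when the push-forward to $IM$ is restricted to the fixed locus.

By \eqref{eq:weights}, the remaining weights are as follows, with $m\in\Z$:
\begin{align*}
H^0(\varphi^*\cO(X_i))&:\quad mx/k, && 0\le m\le\lfloor k\rfloor,\\
H^0(\varphi^*\cO(P_i))&:\quad -mx/k, && 0\le m\le\lfloor k\rfloor,\\
H^1(\varphi^*\cO(E_i))&:\quad \lambda_i-mx/k, && 0<m<k.
\end{align*}
The two zero weights cancel against $\cO$ and the infinitesimal rotation of $\mathcal C$. So the stack of edges is smooth and unobstructed. Including the factor $1/k$, it contributes
\[
W_k=\frac{\Pi_k}{(-1)^{\lfloor k\rfloor}\,k\,(\lfloor k\rfloor!)^2\,(x/k)^{2\lfloor k\rfloor}}.
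\]

Let $\delta=1$ if $k\in\Z$ and $\delta=0$ otherwise. Restriction to the fixed locus multiplies $W_k$ by the Euler class of the $h$-invariant normal directions of index $i$. This class is $x^\delta$ on $F_J$ and $\lambda_i(-x)^\delta$ on $F_{J'}$. Finally,
\[
x^\delta W_k=\frac{\Pi_k}{R_k(-x/k)},\qquad \lambda_i(-x)^\delta W_k=\frac{\lambda_i\Pi_k}{R_k(x/k)}.
\]
These are the coefficients in \eqref{eq:rec1} and \eqref{eq:rec2}.

\end{document}
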